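\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\newtheorem*{prop*}{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remarks}

\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title{Reflections, weak order and the rootoid of a Coxeter system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Coxeter group with its reflection cocycle forms a principal rootoid, which is complete exactly when the group is finite. The substance of this theorem of Dyer is that weak order has meets and that its joins preserve disjointness of inversion sets. This note obtains both properties from one short extremal argument. Among the elements satisfying given conditions of containment and disjointness, a longest one lies above all the others, since otherwise a single reflection would lengthen it. The proof uses only the reflection cocycle and the triangle inequality. It needs no closure operator, no parabolic subgroups and no analysis of rank two.
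\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{The theorem and its earlier proofs}
Much of the combinatorics of a Coxeter system $(W,S)$ is carried by its inversion sets. The inversion set $N(w)$ of $w\in W$ consists of the reflections $t$ for which $tw$ is shorter than $w$. For a symmetric group, it records the pairs which a permutation puts out of order. Inclusion of inversion sets defines the weak right order on $W$, and their disjointness defines a relation called orthogonality.

Bj\"orner \cite{Bj} showed that every non-empty subset of $W$ has a meet in weak order. The join orthogonality property (JOP) is the further assertion that if all members of a subset are orthogonal to $y$, then so is its join, when that exists. For finite $W$, this follows by passing to complements by means of the longest element, but that device is lost when $W$ is infinite. In \cite{DyGrp}, Dyer makes these two properties the main axioms for a rootoid. Theorem 6.7 there provides the basic example, the principal rootoid of an arbitrary Coxeter system, and it is this theorem which is reproved here. (Theorem 6.11 of that paper, a translation of a result of \cite{BEZ} on hyperplane arrangements, is not considered.)

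Two proofs are given in \cite{DyGrp}. The first quotes the existence of meets from \cite[Theorem 3.2.1]{BjBr} and the JOP from \cite[Corollary 1.6]{DyWeak}, where it is derived from a description of joins by a closure operator on the root system. The second \cite[6.9--6.10]{DyGrp} establishes a semilocal criterion, akin to one in \cite{BEZ}, by an induction which twice translates the problem to a smaller interval. It then checks the criterion using coset representatives and longest elements of rank two parabolic subgroups. The later treatments \cite{HL} and \cite{DW} rely on \cite{DyWeak} at this point. Gao, Peng and Xu \cite[\S3.1]{GPX} have a brief extremal proof of a more general result on joins, but it takes as input Lemma 1.7 and Theorem 1.8 of \cite{DyWeak}, and the latter depends on the description of joins just mentioned.

\subsection*{The proof in this note}
The closest earlier argument is the proof of \cite[Theorem 3.2.1]{BjBr}, from which the idea of studying a longest common lower bound $z$ is taken. That proof multiplies $z$ by a simple reflection to show that the simple common lower bounds lie below $z$. It reaches the other lower bounds by translation and induction, and then passes from pairs to arbitrary subsets. Here $z$ is multiplied by a suitable reflection which need not be simple, and this handles every lower bound of every subset directly. The same reflection also preserves orthogonality, so the JOP costs one more inequality rather than a separate proof.

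Section \ref{s1} recalls the definitions and the standard facts about the reflection cocycle. Their usual proof is included, so that no cited result is used in any proof below. The new argument is the proof of Proposition \ref{ss2.2}, and Section \ref{s3} reads off the theorem from it.

\section{Background and notation}\label{s1}

\subsection{The reflection cocycle}\label{ss1.1}
Throughout, $(W,S)$ is a Coxeter system, possibly of infinite rank, with length function $l$ and set of reflections $T=\{\,wsw^{-1}\mid w\in W,\ s\in S\,\}$. The power set $\wp(T)$ is a Boolean ring whose sum $+$ is symmetric difference, and $W$ acts on it by conjugation. The following is classical; see \cite[Ch.~IV, \S1]{Bour} and \cite{DyRef}.

\begin{lem*}
\begin{enumerate}
\item[(a)] There is a unique map $N\colon W\to\wp(T)$ with $N(s)=\{s\}$ for $s\in S$ and $N(xy)=N(x)+xN(y)x^{-1}$ for $x,y\in W$.
\item[(b)] One has $|N(w)|=l(w)$ for all $w\in W$.
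\item[(c)] For $t\in T$, one has $l(tw)<l(w)$ if $t\in N(w)$, and $l(tw)>l(w)$ otherwise.
\end{enumerate}
\end{lem*}

\begin{proof}
The elements $(\{s\},s)$ of $\wp(T)\rtimes W$ satisfy the Coxeter relations. Indeed, if $r,s\in S$ and $(rs)^m=1$, the first component of $\bigl((\{r\},r)(\{s\},s)\bigr)^m$ is $\sum_{i=0}^{2m-1}\{(rs)^ir\}$, in which the terms $i$ and $i+m$ cancel. The resulting homomorphism $w\mapsto(N(w),w)$ gives (a), uniqueness being clear.

Let $w=s_1\cdots s_n$ be reduced. Then $N(w)=\sum_i\{t_i\}$ with $t_i=s_1\cdots s_i\cdots s_1$, and left multiplication by $t_i$ deletes $s_i$ from the expression. The $t_i$ are distinct, since $t_i=t_j$ with $i<j$ would express $w=t_it_jw$ in $n-2$ letters. This proves (b) and the first half of (c). For $t=usu^{-1}$ with $s\in S$, part (a) gives $N(t)=N(u)+\{t\}+tN(u)t$, so $t\in N(t)$. Hence $t\notin N(w)$ implies $t\in N(t)+tN(w)t=N(tw)$, and the first half of (c) applies to $tw$.
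\end{proof}

Write $w\le x$ if $N(w)\subseteq N(x)$, and $w\perp x$ if $N(w)\cap N(x)=\emptyset$.

\subsection{Rootoids}\label{ss1.2}
Only groupoids with one object occur below, so the definitions of \cite[2.1, 3.3, 4.3]{DyGrp} are recalled for a group $G$. A \emph{protorootoid} $(G,B,N)$ consists of a Boolean ring $B$ on which $G$ acts and a map $N\colon G\to B$ with $N(gh)=N(g)+gN(h)$. Its \emph{weak order} is the subposet $N(G)$ of $B$. It is a \emph{rootoid} if
\begin{enumerate}
\item[(i)] $N$ is injective;
\item[(ii)] every non-empty subset of $N(G)$ has a meet in $N(G)$;
\item[(iii)] (JOP) whenever a family $(A_i)$ in $N(G)$ has a join $A$ in $N(G)$, and $A'\in N(G)$ is disjoint from every $A_i$, then $A'$ is disjoint from $A$.
\end{enumerate}
It is \emph{complete} if $N(G)$ is a complete lattice. An element $g\in G$ is \emph{simple} if $N(g)$ is an atom of $B$. The protorootoid is \emph{principal} if the simple elements generate $G$ and every $N(g)$ has finite rank in $B$, equal to the length of $g$ with respect to them. When $B$ is a power set, rank means cardinality.

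\subsection{Signed sets}\label{ss1.3}
The remaining terminology is from \cite[Section 5]{DyGrp}. A \emph{set protorootoid} is a triple $(G,\Lambda,N)$, with $\Lambda$ a $G$-set, such that $(G,\wp(\Lambda),N)$ is a protorootoid. It is a \emph{set rootoid}, or is \emph{principal}, if the latter is a rootoid, or is principal.

A \emph{signed groupoid-set} $(G,\Phi)$ is here a $G$-set $\Phi$ with a commuting free action of $\{\pm\}$ and a set $\Phi_+$ of representatives for the $\{\pm\}$-orbits. Sending $g$ to the image of $\Phi_+\cap g(-\Phi_+)$ in $\Phi/\{\pm\}$ defines a set protorootoid $\mathfrak{L}(G,\Phi)$. One calls $(G,\Phi)$ \emph{rootoidal}, or \emph{principal}, if this is a set rootoid, or is principal.

Conversely, $(G,\Lambda,N)$ gives a signed groupoid-set $\mathfrak{K}(G,\Lambda,N)$ on $\Lambda\times\{\pm\}$, with positive part $\Lambda\times\{+\}$. In it, $g$ acts naturally on the first factor and changes the sign of $(\lambda,\epsilon)$ exactly when $\lambda\in N(g^{-1})$. The \emph{standard signed groupoid-set} $C_{(W,S)}$ is defined in the same way on $T\times\{\pm\}$, with $w$ changing the sign of $(t,\epsilon)$ exactly when $l(wt)<l(w)$; see \cite[(6.5.2)]{DyGrp}.

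\section{Weak order and reflections}\label{s2}

\subsection{Distance}\label{ss2.1}
Put $d(x,w):=l(x^{-1}w)$. The next lemma expresses $\le$ and $\perp$ as the two extreme cases of the triangle inequality, and records how a reflection changes distance.

\begin{lem*}
Let $x,w\in W$ and $t\in T$.
\begin{enumerate}
\item[(a)] $d(x,w)=|N(x)+N(w)|$. In particular, $N$ is injective.
\item[(b)] $l(x)-l(w)\le d(x,w)\le l(x)+l(w)$. Equality holds on the left if and only if $w\le x$, and on the right if and only if $w\perp x$.
\item[(c)] $d(x,tw)<d(x,w)$ if $t\in N(x)+N(w)$, and $d(x,tw)>d(x,w)$ otherwise.
\end{enumerate}
\end{lem*}

\begin{proof}
Lemma \ref{ss1.1}(a), applied to $w=x(x^{-1}w)$, gives
\[
N(x^{-1}w)=x^{-1}\bigl(N(x)+N(w)\bigr)x.
\]
Taking cardinalities proves (a), and (b) then holds as for any two finite sets. Part (c) is Lemma \ref{ss1.1}(c) for the element $x^{-1}w$ and the reflection $x^{-1}tx$.
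\end{proof}

\subsection{Longest elements}\label{ss2.2}
For subsets $X,Y$ of $W$, define
\[
I(X,Y):=\{\,w\in W\mid w\le x\text{ for all }x\in X,\ \ w\perp y\text{ for all }y\in Y\,\}.
\]
This is an order ideal of $W$ containing $1$. If $X\neq\emptyset$ or $W$ is finite, its elements have bounded length, so it has a longest element.

\begin{prop*}
If $z$ is a longest element of $I:=I(X,Y)$, then $w\le z$ for all $w\in I$.
\end{prop*}

\begin{proof}
Suppose not, and take a shortest $w\in I$ with $w\not\le z$. Then $w\ne1$, so $w=vs$ with $s\in S$ and $l(v)=l(w)-1$. Set $t:=vsv^{-1}$, so that $w=tv$ and $N(w)=N(v)\cup\{t\}$. Since $v\in I$ is shorter than $w$, one has $v\le z$, and therefore $t\notin N(z)$. Hence
\[
l(z)<l(tz)=l(wv^{-1}z)\le l(w)+d(z,v)=l(w)+l(z)-l(v)=l(z)+1,
\]
that is, $l(tz)=l(z)+1$.

Let $x\in X$ and $y\in Y$. As $t\in N(w)$ and $w\in I$, the reflection $t$ lies in $N(x)$ and not in $N(y)$. Since $t\notin N(z)$ and $z\in I$, Lemma \ref{ss2.1}(b)--(c) gives
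\begin{align*}
d(x,tz)&\le d(x,z)-1=l(x)-l(tz),\\
d(y,tz)&\ge d(y,z)+1=l(y)+l(tz).
\end{align*}
By Lemma \ref{ss2.1}(b), $tz\le x$ and $tz\perp y$. (Each inequality is needed only if the corresponding set $X$ or $Y$ is non-empty.) Thus $tz$ is an element of $I$ longer than $z$, a contradiction.
\end{proof}

\begin{rem*}
(1) The step from $z$ to $tz$ is a covering in Bruhat order, but such a step need not go up in weak order. For instance, if $z=r$ and $w=s$ are non-commuting simple reflections, then $tz=sr\not\ge r$. A proof which climbs in weak order has to construct $r\vee s$ here, and this is where dihedral subgroups enter. Comparing only lengths avoids them.

(2) Finding a Bruhat covering by an extremal choice is a familiar device, used for example in \cite[Lemma 2.2.1]{BjBr} and \cite[\S3.4]{GPX}. The latter also contains a downward counterpart of the first of the two inequalities, namely that $a\le z$, $t\notin N(a)$ and $l(tz)=l(z)-1$ imply $a\le tz$. The sets $I(\emptyset,Y)$ are, up to inversion, the generalized quotients of \cite{BW}, whose relation to joins is studied in \cite{Er}. For $X\ne\emptyset$, the statement of the proposition is a consequence of the known theorem below. Only the direct proof is offered as new.
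\end{rem*}

\section{The rootoid of a Coxeter system}\label{s3}

\subsection{}\label{ss3.1}
The following is \cite[Theorem 6.7]{DyGrp}.

\begin{thm*}
Let $(W,S)$ be any Coxeter system.
\begin{enumerate}
\item[(a)] $\CC:=(W,\wp(T),N)$ is a principal rootoid, and its set of simple elements is $S$. It is complete if and only if $W$ is finite.
\item[(b)] $\CC':=(W,T,N)$ is a principal set rootoid.
\item[(c)] The signed groupoid-set $\mathfrak{K}(\CC')$ is principal, rootoidal and isomorphic to $C_{(W,S)}$.
\end{enumerate}
\end{thm*}

\begin{proof}
By Lemma \ref{ss1.1}(a), $\CC$ is a protorootoid. Since $|N(w)|=l(w)$, its simple elements are those of $S$, and it is principal. Condition \ref{ss1.2}(i) is Lemma \ref{ss2.1}(a), and it identifies the weak order of $\CC$ with $(W,\le)$.

If $X\subseteq W$ is non-empty, Proposition \ref{ss2.2} shows that the set $I(X,\emptyset)$ of its lower bounds has a maximum. This is \ref{ss1.2}(ii).

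For \ref{ss1.2}(iii), let $(x_i)$ have join $x$, and let $x_i\perp y$ for all $i$. Every $x_i$ lies in $I(\{x\},\{y\})$, so the maximum $z$ of this set is an upper bound of $(x_i)$. Thus $x\le z$ and $z\perp y$, whence $x\perp y$. So $\CC$ is a rootoid.

If $W$ is finite, then $W=I(\emptyset,\emptyset)$ has a maximum by the proposition, and with \ref{ss1.2}(ii) this makes it a complete lattice. Conversely, if $W$ has a maximum $u$, then $N$ embeds $W$ in the power set of the finite set $N(u)$. This proves (a), and (b) follows by definition.

For (c), Lemma \ref{ss1.1}(c) and the equality $l(tw^{-1})=l(wt)$ show that $t\in N(w^{-1})$ if and only if $l(wt)<l(w)$. So the actions defining $\mathfrak{K}(\CC')$ and $C_{(W,S)}$ on $\Phi=T\times\{\pm\}$ coincide. Also, $w^{-1}$ changes the sign of $(t,+)$ exactly when $t\in N(w)$, so $\Phi_+\cap w(-\Phi_+)=N(w)\times\{+\}$. Hence $\mathfrak{L}\mathfrak{K}(\CC')\cong\CC'$, and (b) applies.
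\end{proof}

\begin{thebibliography}{99}

\bibitem{Bj} A. Bj\"orner, \emph{Orderings of Coxeter groups}, Contemp. Math. \textbf{34} (1984), 175--195.

\bibitem{BjBr} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{BEZ} A. Bj\"orner, P. H. Edelman and G. M. Ziegler, \emph{Hyperplane arrangements with a lattice of regions}, Discrete Comput. Geom. \textbf{5} (1990), 263--288.

\bibitem{BW} A. Bj\"orner and M. L. Wachs, \emph{Generalized quotients in Coxeter groups}, Trans. Amer. Math. Soc. \textbf{308} (1988), 1--37.

\bibitem{Bour} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, 1968.

\bibitem{DyRef} M. Dyer, \emph{Reflection subgroups of Coxeter systems}, J. Algebra \textbf{135} (1990), 57--73.

\bibitem{DyGrp} M. Dyer, \emph{Groupoids, root systems and weak order I}, arXiv:1110.3217 (2011).

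\bibitem{DyWeak} M. Dyer, \emph{On the weak order of Coxeter groups}, Canad. J. Math. \textbf{71} (2019), 299--336; arXiv:1108.5557.

\bibitem{DW} M. Dyer and W. Wang, \emph{A characterization of simplicial oriented geometries as groupoids with root systems}, arXiv:1910.06665 (2019).

\bibitem{Er} K. Eriksson, \emph{Polygon posets and the weak order of Coxeter groups}, J. Algebraic Combin. \textbf{4} (1995), 233--252.

\bibitem{GPX} Y. Gao, Y. Peng and H. Xu, \emph{Bounded joins of biclosed sets}, arXiv:2609.27253 (2026).

\bibitem{HL} C. Hohlweg and J.-P. Labb\'e, \emph{On inversion sets and the weak order in Coxeter groups}, European J. Combin. \textbf{55} (2016), 1--19.

\end{thebibliography}

\end{document}
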